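\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\hg}{\hat{g}}
\newcommand{\hpi}{\hat{\pi}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The exact deviation rate of progressive mixture rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
For an exp-concave loss, the progressive mixture rule trained on $n$ observations predicts as well as the best of $d$ reference functions, up to an expected excess risk of order $(\log d)/n$. Audibert showed in 2007 that its excess risk can nevertheless exceed $1/\sqrt n$, with a probability that is polynomially small in $n$.

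We determine the worst-case deviations of the rule for bounded losses. For all $n\ge1$, $d\ge2$ and $0<\eps\le1/4$, the smallest excess risk that it guarantees with probability $1-\eps$ is of order
\[
1\wedge\bigg(\frac{\log d}{n}+\sqrt{\frac1n\log\Big(1+\frac{\log^2 d}{n\eps^4}\Big)}\,\bigg).
\]
In particular, the rule attains the optimal rate $(\log d)/n$ whenever $\eps$ is a constant. Its guarantee then deteriorates as $(\log d)/(n\eps^2)$, until it reaches $1/\sqrt n$. Both the upper and the lower bound hold for every progressive indirect mixture rule. Boundedness is needed: for the entropy loss, the excess risk can be of constant order with constant probability.
\end{abstract}

\section{Setup and notation}

The training set consists of $n$ independent pairs $Z_i=(X_i,Y_i)$ with a common unknown distribution $P$ on $\X\times\Y$. A loss function $\ell:\Y\times\Y\to\R\cup\{+\infty\}$ is given, and the \emph{risk} of a prediction function $g:\X\to\Y$ is
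\[
R(g)=\E_{(X,Y)\sim P}\,\ell[Y,g(X)].
\]
For a reference set $\G$ of $d\ge2$ prediction functions, the \emph{excess risk} of $\hg$ is
\[
\Ex(\hg)=R(\hg)-\min_{g\in\G}R(g).
\]
It may be negative when $\hg\notin\G$. Differences of risks are understood as expectations of differences of losses. We write $\ell_y$ for the function $y'\mapsto\ell(y,y')$.

\medskip
\noindent{\bf Main assumptions. }
We use the framework of Audibert \cite{Aud07}, except that his admissibility condition is not required. The space $\X$ is infinite, with measurable points. The space $\Y$ is a non-degenerate real interval with a center of symmetry $a$. The loss has the following properties.
\begin{itemize}
\item \emph{Exp-concavity.} There is $\lambda>0$ such that, for each $y\in\Y$, the set where $\ell_y$ is finite is an interval containing $a$, and $e^{-\lambda\ell_y}$ is concave there.
\item \emph{Symmetry.} We have $\ell(y,y')=\ell(2a-y,2a-y')$ for all $y,y'\in\Y$.
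\item \emph{Regularity at the center.} For each $y\in\Y$ with $y>a$, the function $\ell_y$ is of class $C^2$ near $a$, and $\ell_y'(a)<0$.
\end{itemize}
The first property makes each $\ell_y$ convex. We put
\[
B=\sup_{y\in\Y}\Big(\sup_\Y\ell_y-\inf_\Y\ell_y\Big),\qquad \bar B=B\vee\lambda^{-1},
\]
and call the loss \emph{bounded} if $B<+\infty$. The least square, logit and exponential losses on a bounded symmetric interval satisfy the assumptions and are bounded. The entropy loss on $[0,1]$ satisfies them and is not bounded.

\medskip
\noindent{\bf Progressive indirect mixture rules. }
For $0\le i\le n$, define the cumulative losses and the exponential weights by
\[
\Sigma_i(g)=\sum_{j=1}^i\ell[Y_j,g(X_j)],\qquad
\hpi_i(g)=\frac{e^{-\lambda\Sigma_i(g)}}{\sum_{g'\in\G}e^{-\lambda\Sigma_i(g')}}.
\]
A \emph{progressive indirect mixture rule} selects prediction functions $\hat h_0,\dots,\hat h_n$ with
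\begin{equation}\label{eq:pim}
\ell[y,\hat h_i(x)]\le-\frac1\lambda\log\E_{g\sim\hpi_i}e^{-\lambda\ell[y,g(x)]}
\qquad\text{for all }(x,y)\in\X\times\Y,
\end{equation}
and returns their mean
\[
\hg=\frac1{n+1}\sum_{i=0}^n\hat h_i .
\]
By exp-concavity, $\hat h_i=\E_{g\sim\hpi_i}g$ is a valid choice. It gives the \emph{progressive mixture rule}. In what follows, $\hg$ is the output of an arbitrary progressive indirect mixture rule.

Progressive mixtures go back to Barron \cite{Bar87} and Catoni \cite{Cat97}, and were developed in \cite{Yan00,JRT08}. The indirect version comes from sequential prediction \cite{Vov90,HKW98} and was analyzed for independent data in \cite{Aud09}.

The loss and $\lambda$ are fixed throughout. The letters $c$ and $C$ stand for positive constants that may change between occurrences. They depend at most on the loss and on $\lambda$. We abbreviate $m=\log d$ and $N=n+1$, write $v_+=v\vee0$, and let $\F_t$ be the $\sigma$-field generated by $Z_1,\dots,Z_t$.

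\section{Known convergence rates}

In expectation, progressive indirect mixture rules satisfy
\begin{equation}\label{eq:exp}
\E\,\Ex(\hg)\le\frac{\log d}{\lambda(n+1)},
\end{equation}
and no algorithm improves on the order $1\wedge(\log d)/n$ \cite{Tsy03,Aud07,Aud09}. On deviations, the main theorem of \cite{Aud07} (see also \cite{Aud07b}) makes two assertions. First, for a bounded loss, with probability at least $1-\eps$,
\begin{equation}\label{eq:old}
\Ex(\hg)\le C\frac{\log d}{n}+C\sqrt{\frac{\log(e/\eps)}{n}}.
\end{equation}
Second, for $d=2$ and large $n$, there are a distribution and a value of $\eps$ for which $\Ex(\hg)\ge c\sqrt{\log(e/\eps)/n}$ with probability at least $\eps$. The value of $\eps$ produced by the proof is a negative power of $n$.

This negative result led to other algorithms, whose deviations are of order $\log(d/\eps)/n$ under boundedness and curvature conditions. They include the star algorithm \cite{Aud07b}, $Q$-aggregation \cite{DRZ12,LR14} and corrected sequential procedures \cite{Win17,HZC23}; see also \cite{LM09} and the recent comparison in \cite{HRW26b}.

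For the progressive mixture rule itself, these results leave a wide gap. At $\eps=1/100$ and fixed $d$, for instance, they only place its worst-case rate between $1/n$ and $1/\sqrt n$. We know of no earlier work closing this gap. Markov's inequality does not apply to \eqref{eq:exp}, because the excess risk has no sign. The difficulty is real: for the least square loss and a small enough constant $\lambda$, the unaveraged aggregate $\E_{g\sim\hpi_n}g$ is optimal in expectation \cite{HRW26a}, and yet it is suboptimal on an event of constant probability \cite{LM13}. Markov's inequality does apply in well-specified density estimation. Compton et al.\ \cite{CLMQZ26} study that setting with unbounded density ratios, and point out that progressive mixtures are suboptimal there at high confidence.

\section{Deviation convergence rate}

Our main theorem gives the worst-case tail of the excess risk. It is the product of a Gaussian factor, which corresponds to \eqref{eq:old}, and of a polynomial factor.

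\begin{theorem}\label{th:main}
If $B<+\infty$, then for every distribution $P$, every set $\G$ of $d$ prediction functions and every $u\ge2\log d$, any progressive indirect mixture rule satisfies
\begin{equation}\label{eq:upper}
\P\Big(\Ex(\hg)\ge\frac{\bar Bu}{n+1}\Big)\le C\sqrt{\frac{\log d}{u}}\;\exp\Big(-\frac{u^2}{32(n+1)}\Big),
\end{equation}
where $C$ is a universal constant.

Conversely, there are $c,C>0$, depending only on the loss and on $\lambda$, with the following property. Whenever $d\ge2$ and $2\log d\le u\le cn$, there are a set $\G$ of $d$ prediction functions and a distribution $P$, whose outputs take two symmetric values, such that any progressive indirect mixture rule satisfies
\begin{equation}\label{eq:lower}
\P\Big(\Ex(\hg)\ge\frac un\Big)\ge c\sqrt{\frac{\log d}{u}}\;\exp\Big(-\frac{Cu^2}{n}\Big).
\end{equation}
\end{theorem}

\begin{proof}
See Section \ref{sec:main}. Among the main assumptions on the loss, the upper bound uses only exp-concavity.
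\end{proof}

To compare with \eqref{eq:old}, we express the result in terms of the confidence level.

\begin{definition}
For a given progressive indirect mixture rule, let $\Delta(n,d,\eps)$ be the infimum of the numbers $t\ge0$ such that $\P(\Ex(\hg)>t)\le\eps$ for every distribution $P$ and every set $\G$ of $d$ prediction functions.
\end{definition}

\begin{theorem}\label{th:quantile}
Assume that $B<+\infty$. For any progressive indirect mixture rule and all $n\ge1$, $d\ge2$ and $0<\eps\le1/4$,
\[
\Delta(n,d,\eps)\asymp 1\wedge\bigg(\frac{\log d}{n}+\sqrt{\frac1n\log\Big(1+\frac{\log^2d}{n\eps^4}\Big)}\,\bigg),
\]
where $\asymp$ means equality up to factors depending only on the loss and on $\lambda$.
\end{theorem}

\begin{proof}
See Appendix \ref{sec:quantile}.
\end{proof}

In particular,
\[
\Delta(n,d,\eps)\asymp\frac{\log d}{n\eps^2}\qquad\text{when}\qquad
\Big(\frac{\log^2d}{n}\Big)^{1/4}\le\eps\le\frac14 .
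\]
This sharpens both halves of Audibert's theorem. At any constant confidence level, the term $1/\sqrt n$ in \eqref{eq:old} can be removed. On the other hand, for fixed $d$, the ratio of $\Delta(n,d,\eps)$ to the optimal rate $\log(d/\eps)/n$ already diverges when $\eps$ tends to zero arbitrarily slowly. Still for fixed $d$, the order $1/\sqrt n$ is reached at $\eps\asymp n^{-1/4}$. Integrating \eqref{eq:upper}, and taking $u=\sqrt n$ in \eqref{eq:lower}, also shows that the worst-case order of $\E[\Ex(\hg)_+]$ is $n^{-3/4}$. The rate $1/n$ in \eqref{eq:exp} therefore relies on a cancellation between positive and negative excess risks.

The last theorem shows that, among continuous losses on a compact output space, the bounded ones are exactly those for which the rules are fast at every constant confidence level. It applies to the entropy loss. Note that \eqref{eq:exp} remains valid in its setting.

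\begin{theorem}\label{th:unbounded}
Assume that $\Y$ is compact, that each $\ell_y:\Y\to\R\cup\{+\infty\}$ is continuous, and that $B=+\infty$. There is $c>0$ such that, for all large $n$, one can find two reference functions and a distribution for which any progressive indirect mixture rule satisfies $\P(\Ex(\hg)\ge c)\ge c$.
\end{theorem}

\begin{proof}
See Appendix \ref{sec:unbounded}.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{Proof of the upper bound}

An excess risk of order $u/n$ forces a certain martingale to climb to a height of order $u$. It also forces the successive predictions to stay close to each other, since averaging them would otherwise reduce the risk. We will show that this stability essentially prevents the martingale from falling below $-C\sqrt{mu}$ on its way. The gambler's ruin estimate then gives the factor $\sqrt{mu}/u$.

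The gain in Jensen's inequality is a familiar tool in aggregation \cite{DRZ12,LR14,HZC23}, and the exponential supermartingale below is Freedman's \cite{Fre75}. The central new step is Lemma \ref{lem:mono}. All constants in this subsection are universal.

\subsubsection{The gain due to averaging.}

For a bounded function $f$ on $\X\times\Y$, let $Pf$ be its mean and $\|f\|$ its standard deviation under $P$. When $f$ depends on the training set, the training set is held fixed in these integrals. Put $b=\lambda\bar B\ge1$.

\begin{lemma}\label{lem:gap}
Let $\nu$ be a probability distribution on a finite family of bounded functions, any two of which differ by at most $1$ at every point. Then $\bar f=-\frac1b\log\E_{f\sim\nu}e^{-bf}$ satisfies
\[
P\bar f\le\E_{f\sim\nu}Pf-\tfrac13\E_{f\sim\nu}\|f-\bar f\|^2 .
\]
\end{lemma}

\begin{proof}
For every real $v$, we have $e^{-v}-1+v\ge v^2/(2+|v|)$. This is clear for $v\le0$, and for $v\ge0$ it amounts to $\tanh(v/2)\le v/2$. Take $v=b(f-\bar f)$. Since $|v|\le b$ and $\E_\nu e^{-v}=1$, we get pointwise
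\[
\E_\nu(f-\bar f)\ge\frac{b}{2+b}\,\E_\nu(f-\bar f)^2\ge\frac13\,\E_\nu(f-\bar f)^2 .
\]
It remains to integrate with respect to $P$. \qed
\end{proof}

Let $\tilde g$ minimize the risk on $\G$, and let $Z_{n+1}$ be an additional independent pair with distribution $P$. Define $f_g(x,y)=\big(\ell[y,g(x)]-\ell[y,\tilde g(x)]\big)/\bar B$ and
\[
\phi_i=-\frac1b\log\E_{g\sim\hpi_i}e^{-bf_g},\qquad
\bar\phi=-\frac1b\log\Big(\frac1N\sum_{i=0}^ne^{-b\phi_i}\Big).
\]
At each point, all these functions lie in a common interval of length at most $1$ that contains $0$. For $0\le t\le N$, put
\[
A_t=\sum_{i<t}P\phi_i,\qquad M_t=A_t-\sum_{i<t}\phi_i(Z_{i+1}),\qquad Q_t=\sum_{i<t}\|\phi_i\|^2 .
\]
The process $M$ is a martingale with predictable quadratic variation $Q$. Conditionally on the past, each of its increments lies in an interval of length $2$. The dispersion of the successive predictions is measured by
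\[
J=\sum_{i=0}^n\|\phi_i-\bar\phi\|^2 .
\]
Exp-concavity and \eqref{eq:pim} give $\ell[y,\hg(x)]-\ell[y,\tilde g(x)]\le\bar B\bar\phi(x,y)$. Hence Lemma \ref{lem:gap} yields
\begin{equation}\label{eq:reduction}
N\,\Ex(\hg)/\bar B\le A_N-J/3 .
\end{equation}
Finally, the update $\hpi_{i+1}(g)=\hpi_i(g)\,e^{b(\phi_i-f_g)(Z_{i+1})}$, which also defines $\hpi_N$, shows that
\[
L_t(g):=\sum_{i<t}(\phi_i-f_g)(Z_{i+1})=\frac1b\log\big(d\,\hpi_t(g)\big).
\]
Since $L_t(\tilde g)\le m$ and relative entropy is nonnegative, we have
\begin{equation}\label{eq:regret}
M_t\ge A_t-m\qquad\text{and}\qquad\E_{g\sim\hpi_t}L_t(g)\ge0 .
\end{equation}

\subsubsection{The running mean $A_t/t$ is almost non-increasing.}

Let $0<\alpha\le1/6$. For each $g\in\G$, the process
\[
D_t(g)=L_t(g)-A_t+tPf_g
\]
is a martingale whose increments are bounded by $2$ in absolute value. Its predictable quadratic variation is $V_t(g)=\sum_{i<t}\|\phi_i-f_g\|^2$. Since $e^v\le1+v+v^2$ for $v\le1$, the process
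\[
W_t=\frac1d\sum_{g\in\G}\exp\big(\alpha D_t(g)-\alpha^2V_t(g)\big)
\]
is a positive supermartingale with $W_0=1$.

\begin{lemma}\label{lem:mono}
For every sample and every $1\le t\le N$,
\[
A_t\ge\frac tNA_N-8\alpha J-\frac m\alpha-\frac t\alpha\sum_{s=t}^{n}\frac{\log W_s}{s(s+1)} .
\]
\end{lemma}

\begin{proof}
Let $1\le s\le n$ and $g\in\G$. The definition of $W_s$ and the triangle inequality give
\begin{align*}
D_s(g)&\le\alpha V_s(g)+(m+\log W_s)/\alpha,\\
V_s(g)&\le2s\|\phi_s-f_g\|^2+4s\|\phi_s-\bar\phi\|^2+4J .
\end{align*}
On the other hand, by \eqref{eq:regret} and Lemma \ref{lem:gap},
\[
\E_{g\sim\hpi_s}D_s(g)\ge sP\phi_s-A_s+\frac s3\,\E_{g\sim\hpi_s}\|\phi_s-f_g\|^2 .
\]
Since $2\alpha\le1/3$, these three inequalities imply
\[
sP\phi_s-A_s\le4\alpha s\|\phi_s-\bar\phi\|^2+4\alpha J+(m+\log W_s)/\alpha .
\]
The left-hand side equals $s(s+1)\big(\frac{A_{s+1}}{s+1}-\frac{A_s}{s}\big)$. Multiply by $t/(s(s+1))$ and sum over $t\le s\le n$. The result follows from $t/(s+1)\le1$ and $\sum_{s\ge t}t/(s(s+1))=1$. \qed
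\end{proof}

\subsubsection{Two ruin estimates.}

For $z\ge2m$, put
\[
F_z=\{A_N\ge z,\ J\le6z\},\qquad\alpha=\sqrt{m/z},\qquad\Gamma=e^{-z^2/(32N)} .
\]
By \eqref{eq:reduction}, on the event in \eqref{eq:upper} we have $A_N\ge u$ and $J\le3A_N$. That event is therefore covered by the $F_z$ with $z=u,2u,4u,\dots$, and it suffices to prove
\begin{equation}\label{eq:goal}
\P(F_z)\le C\alpha\Gamma .
\end{equation}
On $F_z$ we have $M_N\ge z-m\ge z/2$. The maximal Hoeffding--Azuma inequality gives
\begin{equation}\label{eq:azuma}
\P\Big(\max_{t\le N}M_t\ge z/2\Big)\le\Gamma^4 ,
\end{equation}
which proves \eqref{eq:goal} if $\alpha>1/6$. From now on we assume $\alpha\le1/6$, and we use this value of $\alpha$ in the definition of $W$. Put $h=\sqrt{mz}=\alpha z=m/\alpha$. Since $m\ge\log2>2/3$, we have
\begin{equation}\label{eq:h}
h\ge6m\ge4,\qquad 6h\le z\le3h^2/2,\qquad1/\alpha\le3h/2 .
\end{equation}
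For $H\ge2$, define
\[
G_H=\Big\{M_N\ge z-m,\ \min_{t\le N}M_t>-H\Big\},\qquad
\tau_H=\inf\{t\le N:M_t\le-H\},
\]
with $\inf\emptyset=+\infty$.

\begin{lemma}\label{lem:ruin}
Let $H\ge2$. For any stopping time $\sigma$, on the event $\{\sigma\le N,\ M_\sigma<z/2\}$,
\begin{equation}\label{eq:ruin1}
\P(G_H\mid\F_\sigma)\le\frac{2(|M_\sigma|+2H)}{z}\,\Gamma .
\end{equation}
Moreover, for any $v\ge H$,
\begin{equation}\label{eq:ruin2}
\P(\tau_H\le N,\ Q_{\tau_H}>v^2)\le6H/v .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:ruin1}, we may assume $M_\sigma>-H$. Let $\rho$ be the first time after $\sigma$ at which $M$ leaves $(-H,z/2)$, or $N$ if there is none. Then $M_\rho+2H\ge0$, so optional stopping and Markov's inequality give
\[
\P(M_\rho\ge z/2\mid\F_\sigma)\le2(M_\sigma+2H)/z .
\]
On $G_H$ we have $z/2\le M_\rho\le z/2+2$, and thus $M_N-M_\rho\ge z/4$ by \eqref{eq:h}. Given $\F_\rho$, this last inequality has probability at most $\Gamma$, by the Hoeffding--Azuma inequality.

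For \eqref{eq:ruin2}, let $\rho$ instead be the first time at which $M$ leaves $(-H,v)$, or $N$ if there is none. The variable $M_\rho$ is centered and lies in $[-2H,2v]$. Therefore $\P(M_\rho\ge v)\le2H/v$ and $\E Q_\rho=\E M_\rho^2\le4Hv$. On the event in \eqref{eq:ruin2}, either $M_\rho\ge v$, or $\rho=\tau_H$ and $Q_\rho>v^2$. Markov's inequality concludes the proof. \qed
\end{proof}

\subsubsection{Deep descents of the martingale.}

Taking $\sigma=0$ in \eqref{eq:ruin1} gives $\P(G_{256h})\le C\alpha\Gamma$. It remains to treat $F_z\setminus G_{256h}$. Simply discarding the samples on which $W$ becomes large would cost a logarithmic factor. To avoid this, we distinguish late and early descents, with time measured by $Q$.

For each power of two $K\ge256$, let $\sigma_K=\inf\{s\le N:\log W_s\ge K/4\}$, and define
\[
U_K=\{\tau_{Kh}\le N,\ Q_{\tau_{Kh}}>K^6h^2\},\qquad
U'_K=\{\sigma_K\le N,\ Q_{\sigma_K}\le9K^6h^2\}.
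\]
We claim that
\begin{equation}\label{eq:cover}
F_z\setminus G_{256h}\subset\bigcup_K\big((U_K\cup U_K')\cap G_{2Kh}\big).
\end{equation}
Consider a sample in the left-hand side. Choose $K$ with $-2Kh<\min_tM_t\le-Kh$, and put $t=\tau_{Kh}$. Then $G_{2Kh}$ holds. If $U_K$ holds we are done, so assume $Q_t\le K^6h^2$.

There must be $s\in\{t,\dots,n\}$ such that
\[
\log W_s\ge\frac K4\sqrt{\frac st}.
\]
Indeed, suppose not. Since $\frac1{\sqrt s(s+1)}\le\frac2{\sqrt s}-\frac2{\sqrt{s+1}}$, we would have $t\sum_{s=t}^n\frac{\log W_s}{s(s+1)}\le K/2$. Lemma \ref{lem:mono}, \eqref{eq:regret} and \eqref{eq:h} would then give the contradiction
\[
M_t\ge-m-48h-h-3Kh/4>-Kh .
\]
Fix such an $s$, and let $K'\ge K$ be the largest power of two not exceeding $K\sqrt{s/t}$. Then $\sigma_{K'}\le s$. By the triangle inequality,
\[
\big|\sqrt{Q_j}-\sqrt j\,\|\bar\phi\|\big|\le\sqrt J\le3h\qquad\text{for all }j\le N .
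\]
Applying this at $j=s$ and $j=t$, we obtain
\[
\sqrt{Q_s}\le\sqrt{s/t}\,\big(\sqrt{Q_t}+6h\big)\le\frac{2K'}{K}(K^3+6)h\le3(K')^3h .
\]
Thus $U'_{K'}$ holds. Since $G_{2Kh}\subset G_{2K'h}$, this proves \eqref{eq:cover}.

We now bound the probabilities of the events in \eqref{eq:cover}. By \eqref{eq:ruin2}, we have $\P(U_K)\le6/K^2$. Applying \eqref{eq:ruin1} at time $\tau_{Kh}$, when $M$ lies in $[-2Kh,0]$, gives
\begin{equation}\label{eq:late}
\P(U_K\cap G_{2Kh})\le72\,\alpha\Gamma/K .
\end{equation}
For $U_K'$ we have
\begin{equation}\label{eq:twofacts}
\P(U_K')\le e^{-K/4}\qquad\text{and}\qquad\E\big[M_{\sigma_K}^2\one_{U_K'}\big]\le9K^6h^2 .
\end{equation}
The first bound is the maximal inequality for the supermartingale $W$. For the second, $\sigma'=\max\{j\le N:Q_j\le9K^6h^2\}$ is a stopping time because $Q$ is predictable. We have $\sigma_K\le\sigma'$ on $U_K'$, and $\E M^2_{\sigma_K\wedge\sigma'}=\E Q_{\sigma_K\wedge\sigma'}\le9K^6h^2$.

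From \eqref{eq:ruin1}, \eqref{eq:twofacts} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:early1}
\P\big(U_K'\cap G_{2Kh}\cap\{M_{\sigma_K}<z/2\}\big)\le14K^3e^{-K/8}\alpha\Gamma .
\end{equation}
From \eqref{eq:twofacts} and \eqref{eq:azuma},
\begin{equation}\label{eq:early2}
\P\big(U_K'\cap\{M_{\sigma_K}\ge z/2\}\big)\le\min\{e^{-K/4},\,36K^6\alpha^2,\,\Gamma^4\}\le6K^3e^{-K/16}\alpha\Gamma,
\end{equation}
where the minimum is bounded by the geometric mean with weights $\frac14,\frac12,\frac14$. Summing \eqref{eq:late}, \eqref{eq:early1} and \eqref{eq:early2} over the powers of two $K$ proves \eqref{eq:goal}, and hence \eqref{eq:upper}.

\subsection{Proof of the lower bound}\label{sec:lower}

We take two ideas from \cite{Aud07}. A long excursion of a random walk keeps the weights away from a good function, and the probability of this excursion can be estimated for a symmetric walk before a drift is introduced.

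The factor $\sqrt{\log d}$ requires a further ingredient. We add a hypercube of competitors whose coordinates act at different time scales. At each early time, some of these competitors lead by chance, so that the good function receives little weight whatever the sign of its own walk. That walk can then move away from the origin with constant probability, which makes the subsequent excursion more likely. The notation of the previous subsection is no longer in force.

\subsubsection{From the weights to the risk.}

Fix $y_1\in\Y$ with $y_1>a$, and put $y_2=2a-y_1$. Choose $\ty_1>a$, and put $\ty_2=2a-\ty_1$, so that $\ell_{y_1}$ has a negative derivative on a neighborhood of $[\ty_2,\ty_1]$ contained in $\Y$. By symmetry,
\[
\delta:=\ell(y_1,\ty_2)-\ell(y_1,\ty_1)=\ell(y_2,\ty_1)-\ell(y_2,\ty_2)>0 .
\]
Put $\beta=\lambda\delta$, $q_t(x)=\hpi_t\{g:g(x)=\ty_1\}$ and $\bar q(x)=\frac1N\sum_{t=0}^nq_t(x)$.

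\begin{lemma}\label{lem:loss}
There are constants $C_0\ge\delta$ and $c_0>0$ such that, at any point $x$ where all functions of $\G$ take values in $\{\ty_1,\ty_2\}$,
\begin{align}
\ell[y,\hg(x)]&\ge\ell(y,\ty_2)-C_0\,\bar q(x)\qquad\text{for }y\in\{y_1,y_2\},\label{eq:lossa}\\
\ell[y_1,\hg(x)]&\ge\ell(y_1,\ty_1)+c_0\,(1-\bar q(x)).\label{eq:lossb}
\end{align}
\end{lemma}

\begin{proof}
Write $v=\hg(x)$ and $q=\bar q(x)$. By convexity, \eqref{eq:pim} and Jensen's inequality,
\[
\ell(y,v)\le q\,\ell(y,\ty_1)+(1-q)\,\ell(y,\ty_2)\qquad\text{for }y\in\{y_1,y_2\}.
\]
Let $-\kappa_1<0$ and $-\kappa_2\le-\kappa_1$ be the slopes of $\ell_{y_1}$ at $\ty_1$ and $\ty_2$. By symmetry, $\ell_{y_2}$ has slope $\kappa_2$ at $\ty_1$ and $\kappa_1$ at $\ty_2$. A convex function lies above its tangents, so the last display implies
\[
0\le v-\ty_2\le q\delta/\kappa_1\qquad\text{and}\qquad\ty_1-v\ge(1-q)\delta/\kappa_2 .
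\]
Using the tangents again, we get the result with $C_0=\delta\kappa_2/\kappa_1$ and $c_0=\delta\kappa_1/\kappa_2$. \qed
\end{proof}

\subsubsection{The reference set and an auxiliary distribution.}

Put $\theta=1/800$ and $r_0=3200\vee(80/\beta)$. The construction has two parameters, to be chosen at the end: an integer $k=8^p$ with $p\in\{0,1,\dots\}$, and a real number $r\ge r_0$. We write
\[
h=kr,\qquad w=kr^2,\qquad\gamma=\frac1{180r},
\]
and we require
\begin{equation}\label{eq:constraints}
2^{2k-1}\le d\qquad\text{and}\qquad w\le\sqrt n/2 .
\end{equation}
The time scales are $T=\lceil n/r^2\rceil$ and $T_l=8^{-l}T$ for $0\le l\le p$. They satisfy $n/r^2\le T\le2n/r^2\le n$ and $T_p=T/k\ge1$.

Choose disjoint subsets $I_0,\dots,I_{p-1}$ of $\X$ with $|I_l|=2^{-l}k$. Their union $I$ has at most $2k-2$ points, and is empty if $p=0$. Choose two more points $x_0$ and $x_\infty$. For $A\subset\X$, let $g_A$ equal $\ty_1$ on $A$ and $\ty_2$ elsewhere. The set $\G$ contains $g_{\{x_0\}}$ and all the $g_A$ with $A\subset I$. By \eqref{eq:constraints}, this makes at most $d$ functions. We complete $\G$ to size $d$ with functions $g_{\{x\}}$ for further points $x$, which will have probability zero.

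The auxiliary distribution $P_0$ gives the input $x_0$ and each input of $I_l$ the respective masses
\[
\mu=\theta^2h^2/T\qquad\text{and}\qquad\mu_l=r^2/T_l .
\]
The total mass of $I$ is $\sum_{l<p}4^lkr^2/T\le h^2/T$, and $2h^2/T\le2w^2/n\le1/2$. We may therefore put the remaining mass on $x_\infty$. Note that
\begin{equation}\label{eq:nmu}
\theta^2w^2/2\le n\mu\le\theta^2w^2 .
\end{equation}
The output belongs to $\{y_1,y_2\}$. Its sign $\zeta=\one_{Y=y_1}-\one_{Y=y_2}$ has conditional mean $-\gamma$ at each point of $I$, and $0$ at $x_0$ and $x_\infty$.

Let $\P_0$ and $\E_0$ refer to an infinite sequence of independent pairs with distribution $P_0$. Put $S_t(x)=\sum_{j\le t}\zeta_j\one_{X_j=x}$ and $S_t=S_t(x_0)$. The weight $\hpi_t(g_A)$ is proportional to $\exp(\beta\sum_{x\in A}S_t(x))$. Comparing $g_A$ with $g_{A\setminus\{x\}}$ gives
\begin{equation}\label{eq:w1}
q_t(x)\le1\wedge e^{\beta S_t(x)}\qquad\text{for }x\in I\cup\{x_0\}.
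\end{equation}
Comparing $g_{\{x_0\}}$ with the best of the $g_A$, $A\subset I$, gives
\begin{equation}\label{eq:w2}
q_t(x_0)\le\exp\Big(\beta S_t-\beta\sum_{x\in I}S_t(x)_+\Big).
\end{equation}
Also $q_t(x_\infty)=0$. In view of \eqref{eq:lossa}, the amount by which $\hg$ can improve on $g_\emptyset$ is controlled by
\[
\Xi=\sum_{t=0}^n\Big(\mu\,q_t(x_0)+\sum_{l<p}\sum_{x\in I_l}\mu_l\,q_t(x)\Big).
\]
The next two steps prove the following lemma.

\begin{lemma}\label{lem:event}
There are constants $C_1,c>0$ such that
\[
\P_0(\Xi\le C_1w,\ S_n\ge-4w)\ge c/r .
\]
\end{lemma}

We will use two elementary facts. Let $S$ be a sum of independent centered variables bounded by $2$ in absolute value, with $\E S^2=v\ge1$. Then $\E S^4\le3v^2+4v\le7v^2$. H\"older's inequality gives $\E|S|\ge\sqrt{v/7}$, and the Paley--Zygmund inequality gives $\P(S^2\ge v/4)\ge9/112$. Hence
\begin{equation}\label{eq:moments}
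\E S_+\ge\sqrt v/6,\qquad\text{and}\qquad\P(S\le-\sqrt v/2)\ge1/25\ \text{ if $S$ is symmetric}.
\end{equation}

\subsubsection{The excursion event and its probability.}

Under $\P_0$, the walk $(S_t)$ is symmetric, with steps in $\{-1,0,1\}$ of variance $\mu$. Let
\[
\Omega_1=\{S_T\le-\theta h/2\}\cap\bigcap_{l=0}^p\Big\{\max_{t\le T_l}|S_t|\le2^{-l}h/80\Big\}.
\]
Since $\mu T_l=8^{-l}\theta^2h^2$, Kolmogorov's inequality shows that the $l$-th condition fails with probability at most $2^{-l}/100$. With \eqref{eq:moments}, this gives $\P_0(\Omega_1)\ge1/25-1/50=1/50$.

Let $\rho$ be the first time $t\ge T$ at which $S_t\notin(-2w,-\theta h/4)$. It is almost surely finite. The excursion event is
\[
\Omega=\Omega_1\cap\{S_\rho\le-2w\}\cap\Big\{\max_{0\le j\le n}|S_{\rho+j}-S_\rho|\le w\Big\}.
\]
On this event,
\begin{equation}\label{eq:stay}
-4w\le S_t\le-\theta h/4\qquad\text{for }T\le t\le n .
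\end{equation}
On $\Omega_1$ we have $\rho>T$. Since $\theta h\ge4$, we also have $-S_\rho\in[0,\theta h/4]\cup[2w,3w]$. Optional stopping therefore gives, on $\Omega_1$,
\[
\theta h/2\le-S_T\le\theta h/4+3w\,\P_0(S_\rho\le-2w\mid\F_T).
\]
By Kolmogorov's inequality and \eqref{eq:nmu}, the last condition defining $\Omega$ has probability at least $1-\theta^2$ given $\F_\rho$. As $h/w=1/r$, we conclude that
\begin{equation}\label{eq:omega}
\P_0(\Omega)\ge c/r .
\end{equation}
We also need upper bounds. For $t\ge T$, optional stopping gives $\P_0(\Omega\mid\F_t)\le\one_{\Omega_1}|S_{t\wedge\rho}|/(2w)$. Since $|S_T|\le h$ on $\Omega_1$ and $\E_0S_{t\wedge\rho}^2\le\mu t$, it follows that
\begin{equation}\label{eq:cond}
\P_0(\Omega\mid\F_T)\le\frac{\one_{\Omega_1}}r,\qquad
\E_0\big[\P_0(\Omega\mid\F_t)^2\big]\le\frac{1+t/T}{r^2}\quad\text{for all }t\ge0 .
\end{equation}

\subsubsection{The weights on the excursion event.}

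We show that
\begin{equation}\label{eq:cost}
\E_0[\Xi\,\one_\Omega]\le Cw/r .
\end{equation}
There are three contributions.

\smallskip
\noindent\emph{The point $x_0$ up to time $T$.} Let $0\le l<p$ and $T_{l+1}<t\le T_l$, so that $r^2/8<t\mu_l\le r^2$. For $x\in I_l$, the variable $S_t(x)$ has mean at least $-r/180$ and variance at least $r^2/9$. By \eqref{eq:moments},
\[
\E_0S_t(x)_+\ge r/18-r/180=r/20 .
\]
Thus $\Psi_t=\sum_{x\in I_l}S_t(x)_+$ has mean at least $2^{-l}h/20$. Deleting the $j$-th observation changes $\Psi_t$ by at most $\one_{X_j\in I_l}$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM13} bounds the variance by the sum of the mean squares of these changes, so
\[
\operatorname{Var}\Psi_t\le t\mu_l|I_l|\le2^{-l}kr^2 .
\]
By Chebyshev's inequality, $\P_0(\Psi_t<2^{-l}h/40)\le1600\cdot2^l/k$. On $\Omega_1\cap\{\Psi_t\ge2^{-l}h/40\}$, inequality \eqref{eq:w2} and $\beta r\ge80$ give
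\[
q_t(x_0)\le\exp(-\beta2^{-l}h/80)\le\exp(-2^{-l}k)\le2^l/k .
\]
For $t\le T_p$ we use $q_t(x_0)\le1$. Altogether,
\[
\sum_{t=0}^T\E_0[q_t(x_0)\one_{\Omega_1}]\le\frac{2T}k+1601\sum_{l<p}\frac{2^lT_l}{k}\le\frac{CT}k .
\]
By the first part of \eqref{eq:cond}, the contribution to \eqref{eq:cost} is at most $C\mu T/(kr)\le Cw/r$.

\smallskip
\noindent\emph{The point $x_0$ after time $T$.} On $\Omega$, by \eqref{eq:w1}, \eqref{eq:stay} and \eqref{eq:nmu},
\[
\sum_{T<t\le n}\mu\,q_t(x_0)\le w^2e^{-\beta\theta h/4}\le Cw^2/h^2=Cr^2\le Cw .
\]
Since $\P_0(\Omega)\le1/r$, the contribution is again at most $Cw/r$.

\smallskip
\noindent\emph{The points of $I$.} Let $x\in I_l$. Since $\gamma\le\beta$, inequality \eqref{eq:w1} gives $q_t(x)^2\le e^{\gamma S_t(x)}$. Using $\cosh\gamma-\gamma\sinh\gamma\le1-\gamma^2/2$, we obtain
\[
\E_0\,q_t(x)^2\le\big(1-\mu_l\gamma^2/2\big)^t\le e^{-ct/T_l}.
\]
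By the Cauchy--Schwarz inequality, the second part of \eqref{eq:cond}, and $1\le T_l\le T$,
\[
\sum_{t=0}^n\mu_l\,\E_0[q_t(x)\one_\Omega]\le\frac{\mu_l}r\sum_{t\ge0}\sqrt{1+t/T_l}\;e^{-ct/(2T_l)}\le\frac{C\mu_lT_l}{r}=Cr .
\]
There are fewer than $2k$ such points, and $kr=w/r$. This proves \eqref{eq:cost}.

\smallskip
By \eqref{eq:omega}, \eqref{eq:cost} and Markov's inequality, $\P_0(\Omega\cap\{\Xi\le C_1w\})\ge c/r$ for a large enough constant $C_1$. Together with \eqref{eq:stay}, this proves Lemma \ref{lem:event}.

\subsubsection{The distribution generating the data.}

For $0<\eta\le1$, define $P$ by
\[
\frac{dP}{dP_0}=\frac{\exp(\eta\,\zeta\,\one_{X=x_0})}{\psi},\qquad\psi=1+\mu(\cosh\eta-1).
\]
We have $1\le\psi\le2\wedge e^{\mu\eta^2}$, and the likelihood ratio of the training set is $e^{\eta S_n}/\psi^n$. By \eqref{eq:nmu}, when the data are drawn from $P$, the event of Lemma \ref{lem:event} has probability at least
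\begin{equation}\label{eq:tilt}
\frac cr\exp(-4\eta w-\eta^2w^2).
\end{equation}
Under $P$, we have
\[
R(g_\emptyset)-R(g_{\{x_0\}})=\delta\mu\,\frac{\sinh\eta}{\psi}\ge\frac{\delta\mu\eta}2 .
\]
The input marginal of $P$ is at most twice that of $P_0$, so \eqref{eq:lossa} gives $R(\hg)\ge R(g_\emptyset)-2C_0\Xi/n$. Hence, on the event of Lemma \ref{lem:event},
\begin{equation}\label{eq:excess}
n\,\Ex(\hg)\ge\tfrac14\delta\theta^2\eta w^2-2C_0C_1w .
\end{equation}

It remains to choose the parameters. Let $C_2=4(1+2C_0C_1)/(\delta\theta^2)$, and let $2m\le u\le cn$. Since $u\ge1$, replacing $u$ by $u\vee C_2\vee r_0^2$ multiplies it by at most a constant and only affects the constants in \eqref{eq:lower}. Also $n\ge1/c$. By taking $c$ small enough, we may thus assume
\[
C_2\vee r_0^2\le u\le n/(4C_2)\qquad\text{and}\qquad\sqrt n/2\ge r_0^2 .
\]
Put
\[
w=u\wedge\frac{\sqrt n}2,\qquad\eta=\frac{C_2u}{w^2}\le1 .
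\]
Let $k$ be the largest power of $8$ not exceeding $\frac{1+\log_2d}2\wedge\frac w{r_0^2}$, a number which is at least $1$. Put $r=\sqrt{w/k}$. Then $r\ge r_0$ and \eqref{eq:constraints} holds. The right-hand side of \eqref{eq:excess} is at least $u$. Moreover,
\[
\frac1{r^2}=\frac kw\ge\frac18\Big(\frac m{2w}\wedge\frac1{r_0^2}\Big)\ge\frac{cm}u
\qquad\text{and}\qquad
\eta w=C_2\Big(1\vee\frac{2u}{\sqrt n}\Big).
\]
So \eqref{eq:tilt} is at least $c\sqrt{m/u}\,e^{-Cu^2/n}$, which proves \eqref{eq:lower}.

\appendix

\section{Proof of Theorem \ref{th:quantile}}\label{sec:quantile}

Put $\Lambda=\log\big(1+m^2/(n\eps^4)\big)$. For $\kappa>0$, consider the decreasing function $\varphi_\kappa(u)=\sqrt{m/u}\,e^{-\kappa u^2/n}$. For every $K>0$,
\begin{equation}\label{eq:invert}
\varphi_\kappa\big(K\sqrt{n\Lambda}\big)^4=\frac{\eps^4}{K^2}\,\frac{e^\Lambda-1}{\Lambda}\,e^{-4\kappa K^2\Lambda},
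\qquad\text{where}\quad e^{\Lambda/2}\le\frac{e^\Lambda-1}\Lambda\le e^\Lambda .
\end{equation}

For the upper bound, the right-hand side of \eqref{eq:upper} is at most $C\varphi_{1/64}(u)$. Take $u=2m+K\sqrt{n\Lambda}$ with $K=4\vee C^2$. By \eqref{eq:invert}, this probability is at most $\eps$. Thus $\Delta(n,d,\eps)\le\bar Bu/n$. We also have $\Delta(n,d,\eps)\le B$.

For the lower bound, we first check by the usual argument of unobserved points that
\begin{equation}\label{eq:base}
\Delta(n,d,\eps)\ge c\,(1\wedge m/n).
\end{equation}
We use the notation of Section \ref{sec:lower}. Let $I$ now be a set of $\lfloor\log_2d\rfloor\wedge n$ inputs, each of mass $1/(2n)$. Put the remaining mass on $x_\infty$, and let $Y=y_1$ almost surely. Let $\G$ consist of the $g_A$, $A\subset I$, completed to size $d$ as before.

Each point of $I$ appears in the training set with probability at most $1/2$. By Markov's inequality, with probability at least $1/3$, at least $|I|/4$ of them do not appear. At such a point $x$, the functions $g_A$ and $g_{A\setminus\{x\}}$ always have equal weights, so $\bar q(x)\le1/2$. Using \eqref{eq:lossb} on $I$ and \eqref{eq:lossa} at $x_\infty$, we get
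\[
R(\hg)-R(g_I)\ge\frac{c_0|I|}{16n}
\]
with probability at least $1/3>\eps$. This proves \eqref{eq:base}.

Now let $c$ and $C$ be the constants in the second part of Theorem \ref{th:main}. Fix $0<K<c^2$ with $8CK^2\le1$, and put $u=(K\sqrt{n\Lambda})\wedge(cn)$. If $u\ge2m$, then \eqref{eq:lower} and \eqref{eq:invert} provide $\G$ and $P$ with
\[
\P\big(\Ex(\hg)\ge u/n\big)\ge c\,\varphi_C(u)\ge c\eps/\sqrt K>\eps ,
\]
so $\Delta(n,d,\eps)\ge u/n$. If $u<2m$, the same inequality holds up to a constant factor by \eqref{eq:base}. Combining it with \eqref{eq:base} gives the lower bound.

\section{Proof of Theorem \ref{th:unbounded}}\label{sec:unbounded}

We keep the notation of Lemma \ref{lem:loss}. Since $B=+\infty$, compactness and the intermediate value theorem provide $y,y',y''\in\Y$ such that $y''$ minimizes $\ell_y$ and
\[
\ell(y,y')-\ell(y,y'')=\delta n/2 .
\]
Take two inputs $x_0\ne x_1$. Let $P$ give mass $1/n$ to $(x_0,y)$ and mass $1-1/n$ to $(x_1,y_1)$. Let $\G=\{g_1,g_2\}$, where
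\[
g_1(x_0)=y',\quad g_1(x_1)=\ty_1,\qquad g_2(x_0)=y'',\quad g_2(x_1)=\ty_2 .
\]
Then $R(g_2)-R(g_1)=\delta(1/2-1/n)$. By the choice of $y''$ and by \eqref{eq:lossa} at $x_1$, we have $R(\hg)\ge R(g_2)-C_0\bar q(x_1)$.

Put $\omega=\delta/(8C_0)\le1/8$. Consider the event that at least three of the first $\lceil\omega n\rceil$ inputs equal $x_0$. Its probability converges to the probability that a Poisson variable of mean $\omega$ is at least $3$, which is positive. On this event, for every integer $i$ with $\omega n\le i\le n$,
\[
\Sigma_i(g_1)-\Sigma_i(g_2)\ge3\delta n/2-\delta n=\delta n/2 .
\]
Therefore $\bar q(x_1)\le\omega+1/n+e^{-\beta n/2}$. It follows that, on this event and for all large $n$,
\[
\Ex(\hg)\ge\delta\Big(\frac12-\frac1n\Big)-C_0\Big(\omega+\frac1n+e^{-\beta n/2}\Big)\ge\frac\delta4 .
\]

\end{document}
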